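# Inhomogeneous quantum annealing leaves an extensive residual energy in the Sherrington-Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In inhomogeneous quantum annealing (IQA), the transverse fields are removed in sequence, and each spin freezes when its field vanishes. Dadgar and Baldwin found numerically that this produces exact level crossings in small spin glasses, and they conjectured that it leaves a non-zero energy density at large size. We prove the conjecture for the Sherrington-Kirkpatrick model with $N$ spins. Except with probability exponentially small in $N$, infinitely slow IQA encounters an exact ground-state crossing and ends an energy of order $N$ above the ground state. We also obtain a bound that holds at every annealing time, with no adiabatic or mean-field approximation. If the fields are removed in batches of $L$, with $L/N$ below a small constant, the mean residual energy is at least of order $N^{2/3}L^{1/3}$. It is therefore extensive at all speeds for small extensive batches. Both results follow from an energy balance, which shows that the first spins to freeze are either nearly random or too well adapted to one another.

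## I. Introduction

Quantum annealing (QA) searches for the ground state of a classical Hamiltonian $H_0$ by slowly removing a transverse field [1,2]. Its best-known obstacle is the exponentially small gap at a first-order transition [3]. Inhomogeneous quantum annealing (IQA) removes the field from one spin at a time, and in the ferromagnetic $p$-spin model this eliminates the transition [4,5].

Dadgar and Baldwin [6] pointed out the price: once its field is off, a spin's $z$ component is conserved. Using mean-field dynamics, they found that IQA needs a time of order $N$ even without a transition. For the Sherrington-Kirkpatrick (SK) model they found exact level crossings in more than 99% of instances at $N=14$. At $N=8$, the instances with a crossing retained about 12% of the spectral width as residual energy. They conjectured that the residual energy density stays positive as $N\to\infty$, and they asked whether removing fields in batches would help.

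Level crossings alone do not settle the conjecture, since the state reached could lie only $o(N)$ above the ground state. Nor do they constrain a run of finite duration. Here we address both issues.

We use the ensemble and the annealing path of Ref. [6]. Writing $X_j,Y_j,Z_j$ for the Pauli operators,

$$
H_0=-\sum_{1\le j<k\le N}J_{jk}Z_jZ_k-\sum_{j=1}^N h_jZ_j,\qquad
H(s)=sH_0-\sum_{j=1}^N\Gamma_j(s)X_j, \tag{1}
$$

where all $J_{jk}$ and $h_j$ are independent centered Gaussians of variance $1/N$. The spins start along $+x$, and $s=t/T$ runs from 0 to 1. Let the batch size $L$ divide $N$, and set $w=L/N$. The fields are

$$
\Gamma_j(s)=\min\{1,\max\{0,\,q-s/w\}\}\qquad\text{for }(q-1)L<j\le qL. \tag{2}
$$

Thus batch $q$ is ramped linearly to zero in a time $\theta=wT$. The case $L=1$ is the protocol of Ref. [6] up to relabeling. By symmetry, any order chosen independently of the couplings is equivalent to this one.

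Let $E_0$ be the ground-state energy of $H_0$, and let $E_{\rm res}(T)=\langle H_0\rangle_{t=T}-E_0$. We denote the disorder average by $\mathbb E$.

**Theorem 1.** *Let $L=1$. There is a constant $c>0$ such that, for all large $N$, the following hold with probability at least $1-e^{-cN}$:*

$$\lim_{T\to\infty}E_{\rm res}(T)\ge cN,$$

*and the lowest level of $H(s)$ is exactly degenerate at some $s\in(0,1)$.*

**Theorem 2.** *There are constants $c,w_0>0$ such that, for all large $N$, all $L\le w_0N$ and all $T>0$,*

$$
\mathbb E\,E_{\rm res}(T)\ \ge\ cN\left[\frac LN+\min\Big\{1,\frac{N}{LT}\Big\}\right]^{1/3}.
$$

Theorem 1 proves the conjecture of Ref. [6]. It also shows that the fraction of instances without a crossing vanishes exponentially. Theorem 2 has three consequences:

- One-by-one IQA misses the ground-state energy by at least $cN^{2/3}$ on average, whatever the annealing time.
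- For it to reach a mean residual energy density $\epsilon<c$, one needs $T\ge(c/\epsilon)^3N$.
- With batches of size $wN$, $w\le w_0$, no annealing time brings the mean residual energy density below $cw^{1/3}$.

For $L=1$ and finite $T\gg N$, our bound is sub-extensive. We do not prove a non-zero energy density in that regime.

Several ingredients have precedents. The conservation of frozen spins is the central observation of Ref. [6]. Our starting point, Eq. (4), is the energy redistribution mechanism of Callison et al. [7]. Lipschitz observables were used to limit annealing by De Palma et al. [8], and general speed limits are given in Ref. [9]. Those limits constrain short runs, whereas ours must survive arbitrarily long ones. The mechanism at slow speeds resembles the sequential greedy rule used for the SK model by Aizenman, Lebowitz and Ruelle [10]. Recent work treats approximate optimization by conventional QA in spherical models [11] and the equilibrium paramagnet of the quantum SK model [12]. We know of no earlier proof of a residual energy for IQA in the SK model.

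Section II presents the general argument. Sections III and IV prove Theorems 1 and 2, and Sec. V lists what remains open. The technical estimates are derived in the appendices.

## II. General argument

We treat $h_j$ as a coupling $J_{0j}$ to an extra spin with $Z_0=1$. Then $J$ is a symmetric matrix with zero diagonal, and

$$U\equiv-H_0=\tfrac12\sum_{j,k=0}^NJ_{jk}Z_jZ_k .$$

The local field on spin $j$ is $b_j=\sum_kJ_{jk}Z_k$. Subscripts on $J$ denote blocks. Subscripts on $U$ select the bonds within a set or between two sets. The letters $C$ and $c$ stand for positive absolute constants that may change from line to line, and $N$ is always large.

Only the beginning of the protocol matters. Choose a multiple $M$ of $2L$ such that $\delta=M/N$ obeys

$$
w\le\delta^2,\qquad \delta\le\delta_0, \tag{3}
$$

where $\delta_0$ is a small constant, fixed last. Let $A=\{0,\dots,M\}$, and let $B$ contain the other spins. All of $A$ is frozen at $s=\delta$. We will show that its configuration costs an energy of order $M$, even if $B$ is afterwards optimized perfectly.

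At any $s\le\delta$, the spins form three sets:

- $P$, the frozen spins, including spin 0;
- $R$, the batch being ramped;
- $D$, the spins that still have $\Gamma=1$.

The field exerted by the frozen spins is $x_l=\sum_{k\in P}J_{lk}Z_k$. Set $\xi=\sqrt\delta/4$. Let $\mathcal G$ be the event that the following hold for every batch in $A$ and every configuration of $P$:

- (G1) $\|J\|\le3$ and $\|J_{AA}\|\le3\sqrt\delta$.
- (G2) $\|J_{RR}\|\le\delta^{3/4}$ and $\|J_{RD}J_{DP}\|\le9\sqrt\delta$.
- (G3) $\sum_{l\notin P}(|x_l|-1)_+^2\le16\delta^2N$.
- (G4) If $|P|>M/2$, at least $2/3$ of the spins $l\notin P$ have $|x_l|\ge\xi$.

Appendix A shows that $\mathbb P(\mathcal G^c)\le CNe^{-c\delta^{3/2}N}$. This is smaller than any power of $N$, because Eq. (3) implies $\delta\ge N^{-1/2}$.

Let $n_j=(1-X_j)/2$, and define the rescaled energy

$$\mathcal E(s)=\Big\langle H_0+\sum_j\frac{2\Gamma_j}{s}n_j\Big\rangle .$$

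The operator in brackets commutes with $H(s)$, and $\mathcal E\to0$ as $s\to0$. Differentiating its explicit time dependence gives

$$
\mathcal E(s)=-\mathcal W(s)-\int_0^s\frac{2\,ds'}{s'^2}\sum_j\Gamma_j\langle n_j\rangle,\qquad
\mathcal W(s)=\sum_j\int_0^s\frac{2}{s'}\langle n_j\rangle\,|d\Gamma_j|. \tag{4}
$$

We call $\mathcal W\equiv\mathcal W(\delta)\ge0$ the work extracted by the ramps. Our first lemma, proved in App. B, shows that this work must be paid for by the bonds among the frozen spins.

**Lemma 1.** *(a) If $\|J\|\le3$, then $\sum_{l\in D}\langle n_l\rangle\le C\delta^2N$ for all $s\le\delta$.*

*(b) On $\mathcal G$, if $T\ge\delta^{-7/4}$, the state at $s=\delta$ satisfies*

$$
\langle U_A\rangle\ge\mathcal W-C\delta^{5/3}N. \tag{5}
$$

The scale of interest is $M\sqrt\delta=\delta^{3/2}N$, which dominates the error in Eq. (5). It is the energy gained by aligning $M$ spins with fields of size $\sqrt\delta$. By contrast, exchangeability shows that the true ground state has a mean $U_A$ of order only $M\delta$. The next lemma, proved in App. C, turns this mismatch into an energy cost.

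**Lemma 2.** *Let $0<\eta\le1$ and $\delta\le(\eta/400)^2$. There is a function $\Lambda$ of the couplings such that every configuration $\sigma$ satisfies*

$$
H_0(\sigma)-E_0\ge\frac{\eta}{400\sqrt\delta}\,U_A(\sigma)-\Lambda .
$$

*Moreover, $\mathbb E\Lambda\le\eta^2M/800$ and $\mathbb P(\Lambda\ge3\eta^2M/1600)\le e^{-c\eta^4\delta M}$.*

Thus $U_A\ge\eta M\sqrt\delta$ costs an energy of order $\eta^2M$.

The alternative is that the frozen spins are nearly random. To quantify this, consider functions $f(\sigma_1,\dots,\sigma_M)$ that change by at most 1 under a single flip. With $\bar f$ the uniform average, define

$$
\Delta=\frac1M\sup_f\big|\langle f\rangle_{t=T}-\bar f\big|\le1 .
$$

This is the Wasserstein distance per spin from the uniform distribution. Appendix C also proves the following.

**Lemma 3.** *There is a constant $\Delta_0>0$ such that $\mathbb E\Delta\le\Delta_0$ implies $\mathbb E\,E_{\rm res}(T)\ge cM$.*

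It remains to show that IQA cannot avoid both of these costs.

## III. The adiabatic limit

Let $L=1$, and take $\delta\in[\delta_0/2,\delta_0]$. During the ramp of spin $j$, restrict $H(s)$ to the sector in which the earlier spins have their frozen values.

For $s<j/N$, the ground state of this sector is unique by the Perron-Frobenius theorem. At $s=j/N$, the sector splits into two blocks $Z_j=\pm1$, each with a unique ground state. Their energies differ by $2sh_j$ plus a quantity independent of $h_j$. Almost surely, they are therefore distinct for every $j$ and every sector.

The sector is thus gapped on the whole closed interval, and the adiabatic theorem [13] applies to each ramp. As $T\to\infty$, spin $j$ takes the value of lower sector energy. The final state converges, up to a phase, to a single configuration $\sigma^\infty$.

The same frozen values result if we follow the sector ground state along a staircase path. In step $j$, we first raise $s$ to $j/N$ with $\Gamma_j=1$, and then lower $\Gamma_j$ to zero at fixed $s$. Equation (4) holds along this path by the Hellmann-Feynman theorem. Lemma 1 holds as well, with no condition on $T$ (see App. B). We now bound the work along the staircase.

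Consider the state just before $\Gamma_j$ is lowered. It treats all unfrozen spins, including $j$, on an equal footing. As a trial state for $\Gamma_j=0$, keep the reduced state of the other spins and set $Z_j=\operatorname{sgn}\langle b_j\rangle$. The work in this step equals the drop in $\mathcal E$, so it is at least

$$
\frac2s\langle n_j\rangle-\langle Z_jb_j\rangle+|\langle b_j\rangle|
\ \ge\ |\langle b_j\rangle|-\frac s2\langle b_j^2\rangle\ \equiv\ p_j. \tag{6}
$$

Here we used $|\langle Z_jb_j\rangle|\le2\langle n_j\rangle^{1/2}\langle b_j^2\rangle^{1/2}$, which is a case of Eq. (A4).

Define $p_l$ in the same way, and in the same state, for every unfrozen $l$. Suppose $\|J\|\le3$. Since $\langle Z_k\rangle^2\le4\langle n_k\rangle$, Lemma 1(a) gives

$$
\sum_{l\notin P}\big(\langle b_l\rangle-x_l\big)^2\le36\sum_{k\notin P}\langle n_k\rangle\le C\delta^2N .
$$

Also, $\sum_l\langle b_l^2\rangle\le9(N+1)$. By Markov's inequality, all but one sixth of the unfrozen spins have $p_l\ge|x_l|-C\delta$. If $j>M/2$ and (G4) holds, then at least half of them have $p_l\ge\xi/2$.

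Now randomize the order of the spins, which leaves the distribution of the problem unchanged. Reveal the couplings first, and then the order one spin at a time. Given the past, the next spin is uniform among the unfrozen ones. The conditions just used, namely $\|J\|\le3$ and (G4) for the current $P$, depend only on the past. They fail at some step with probability at most $e^{-cN}$.

As long as they hold, each step $M/2<j\le M$ extracts work at least $\xi/2$ with conditional probability at least $1/2$. By the Azuma-Hoeffding inequality, at least $M/8$ steps do so, except with probability $e^{-M/16}+e^{-cN}$. The other steps extract non-negative work, so

$$\mathcal W\ge M\sqrt\delta/64 .$$

For small $\delta_0$, Eq. (5) gives $U_A(\sigma^\infty)\ge M\sqrt\delta/100$. Lemma 2 with $\eta=1/100$ then gives $H_0(\sigma^\infty)-E_0\ge cM$, except with exponentially small probability. Since $M$ is a fixed fraction of $N$, this is the first claim of Theorem 1.

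Finally, if the lowest level of the full $H(s)$ were non-degenerate on all of $[0,1]$, the adiabatic theorem would give $E_{\rm res}\to0$. That level is almost surely non-degenerate at both endpoints, so it must be degenerate in between. This completes the proof of Theorem 1. ∎

## IV. Finite annealing times

At finite $T$ we cannot assume that the system follows an eigenstate. We use two exact bounds instead. The first says that a fast ramp which extracts little work leaves the spins nearly random.

**Lemma 4.** *Let $0\le\gamma\le1$. For each batch $R\subset A$, choose a time $t_R$ during its ramp at which its field is at most $\gamma$. Then*

$$
\Delta\le\frac{\gamma^2\theta}{2}+\Big(\frac1M\sum_R\sum_{j\in R}\langle n_j\rangle_{t_R}\Big)^{1/2}. \tag{7}
$$

*Proof.* Averaging out the spins in reverse order gives

$$f-\bar f=\sum_jZ_jf_j(Z_1,\dots,Z_{j-1}),\qquad |f_j|\le\tfrac12 .$$

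Let $f_R$ be the part of this sum with $j\in R$. By Eq. (A4), $|\langle f_R\rangle|\le\sum_{j\in R}\langle n_j\rangle^{1/2}$ at time $t_R$.

The function $f_R$ involves only spins in $P\cup R$. It changes by at most 1 when a spin in $R$ flips, so $|d\langle f_R\rangle/dt|\le L\Gamma(t)$ after $t_R$. The total later change is therefore at most $L\gamma^2\theta/2$. Summing over batches and applying the Cauchy-Schwarz inequality gives Eq. (7). ∎

Choose each $t_R$ to minimize $\sum_{j\in R}\langle n_j\rangle$, and use $s\le\delta$ in the definition of $\mathcal W$. For $\gamma>0$ this gives

$$
\Delta\le\frac{\gamma^2\theta}2+\Big(\frac{\delta\,\mathcal W}{2\gamma M}\Big)^{1/2}. \tag{8}
$$

The second bound says that a slow ramp must extract work, because a spin cannot stay along $x$ once the frozen field exceeds its transverse field. Appendix D proves this using a virial identity.

**Lemma 5.** *There are constants $\Theta\ge1$ and $\epsilon_0>0$ such that, if $\theta\delta^3\ge\Theta$ and $\delta^3\le\epsilon_0w$, then*

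$$\mathbb E[\mathbf 1_{\mathcal G}\mathcal W]\ge M\sqrt\delta/800 .$$

*Proof of Theorem 2.* We first fix the constants. Choose $\nu\in(0,1]$ with $\nu^2\Theta\le\Delta_0/2$. Next choose $\eta\le1/800$ with $(\eta/2\nu)^{1/2}\le\Delta_0/4$. Then choose $\delta_0<1$ small enough for all the estimates below, with $\delta_0^3\le\epsilon_0$. Set

$$\zeta=\min\{1,\max\{w,1/\theta\}\},$$

and let $\delta$ be the largest multiple of $2w$ not exceeding $\delta_0\zeta^{1/3}$. For $w\le w_0$ with $w_0$ small, we have $\delta\ge\delta_0\zeta^{1/3}/2$, and Eq. (3) holds. Since $1/\theta=N/(LT)$, it suffices to show that $\mathbb E\,E_{\rm res}\ge cM$. There are three cases.

First suppose $T<\delta^{-7/4}$. The equation of motion (A6) gives $|d\langle n_j\rangle/dt|\le s\langle b_j^2\rangle^{1/2}$. On $\mathcal G$, Eqs. (A1) and (A3) and Lemma 1(a) give $\sum_{j\in A}\langle b_j^2\rangle\le CM$ for $s\le\delta$. Hence

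$$\sum_{j=1}^M\max_{s\le\delta}\langle n_j\rangle\le CM\delta^2T\le CM\delta^{1/4}.$$

Equation (7) with $\gamma=0$ gives $\Delta\le C\delta^{1/8}$ on $\mathcal G$, and Lemma 3 applies.

Next suppose $T\ge\delta^{-7/4}$ and $\mathbb E[\mathbf 1_{\mathcal G}\mathcal W]\ge\eta M\sqrt\delta$. The event $\mathcal G^c$ changes $\mathbb E\langle U_A\rangle$ by at most $CN\,\mathbb P(\mathcal G^c)^{1/2}=o(1)$. Equation (5) therefore gives $\mathbb E\langle U_A\rangle\ge\eta M\sqrt\delta/2$. Lemma 2, with $\eta/2$ in place of $\eta$, yields $\mathbb E\,E_{\rm res}\ge\eta^2M/3200$.

In the remaining case, $\mathbb E[\mathbf 1_{\mathcal G}\mathcal W]<\eta M\sqrt\delta$. If we had $\theta\delta^3\ge\Theta$, the definition of $\delta$ would force $\zeta=w$. Then $\delta^3\le\epsilon_0w$, contradicting Lemma 5. So $\theta\delta^3<\Theta$, and Eq. (8) with $\gamma=\nu\delta^{3/2}$ gives

$$
\mathbb E\Delta\le\frac{\nu^2\Theta}{2}+\Big(\frac{\eta}{2\nu}\Big)^{1/2}+\mathbb P(\mathcal G^c)\le\Delta_0 .
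$$

Lemma 3 applies again. ∎

## V. Conclusion

We have shown that adiabatic IQA misses the SK ground state by an extensive energy. We have also bounded the residual energy at every finite annealing time, including when the fields are removed in batches. The damage is done while the other spins are still strongly polarized along $x$, and no later operation that leaves the frozen spins fixed can repair it.

The main open case is $L=1$ with finite $T\gg N$. The limitation enters in App. D, where we allow all of the excess energy to collect in the $L$ modes coupled to the current batch. We expect that it does not, but a proof would need finer control of the long-time dynamics.

Our constants are very small and should not be compared with the 12% observed in Ref. [6]. The results also do not cover orders that depend on the couplings, noise, or paths that enter the glass phase before any field is removed.

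## Appendix A: Random-matrix and operator estimates

We use the following standard facts [14,15]. If $F$ is a $\kappa$-Lipschitz function of independent standard Gaussians, then

$$\mathbb Ee^{\beta(F-\mathbb EF)}\le e^{\beta^2\kappa^2/2},\qquad \mathbb P(F\ge\mathbb EF+u)\le e^{-u^2/2\kappa^2}.$$

A $k\times k$ principal block of $J$ has norm at most $2\sqrt{k/N}+u$, except with probability $2e^{-Nu^2/4}$. A $k\times k'$ matrix of independent entries of variance $1/N$ has norm at most $\sqrt{k/N}+\sqrt{k'/N}+u$, except with probability $e^{-Nu^2/2}$.

The bound on principal blocks gives (G1) and the first part of (G2). For the second part, condition on $J_{DP}$, whose rank is at most $M$. The restriction of the independent matrix $J_{RD}$ to its range has norm at most $3\sqrt\delta$, except with probability $e^{-M/2}$.

For a fixed configuration of $P$, the fields $x_l$ with $l\notin P$ are independent Gaussians of variance $|P|/N\le\delta$. The square root of the sum in (G3) has mean at most $\delta\sqrt{3N}$ and is $\sqrt\delta$-Lipschitz. It therefore exceeds $4\delta\sqrt N$ with probability at most $e^{-2M}$.

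If $|P|>M/2$, then $\mathbb P(|x_l|\ge\xi)>0.72$. By Hoeffding's inequality, (G4) fails for that configuration with probability at most $e^{-cN}$. A union bound over batches and at most $2^M$ configurations gives the stated bound on $\mathbb P(\mathcal G^c)$.

We turn to operator estimates. Let $a_l=|{+}\rangle\langle{-}|$ in the $X_l$ basis, so that

$$n_l=a_l^\dagger a_l,\qquad Z_l=a_l+a_l^\dagger,\qquad Y_l=i(a_l-a_l^\dagger),\qquad [a_l,a_l^\dagger]=X_l .$$

For a state $\psi$ and a set $I$ of physical spins, write $\mathcal N_I=\sum_{l\in I}\langle n_l\rangle$. For any matrix $V$ and vectors $\phi_l$,

$$
\sum_j\Big\|\sum_lV_{jl}\phi_l\Big\|^2\le\|V\|^2\sum_l\|\phi_l\|^2. \tag{A1}
$$

For $\alpha=\sum_lv_la_l$ with real $v_l$,

$$
\|\alpha^\dagger\phi\|^2=\|\alpha\phi\|^2+\sum_lv_l^2\langle\phi|X_l|\phi\rangle. \tag{A2}
$$

Together these show that, if $V$ is real with $r$ rows and $O$ is $a^\dagger$, $Y$ or $Z$,

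$$
\sum_j\Big\|\sum_{l\in I}V_{jl}O_l\psi\Big\|^2\le C\|V\|^2(\mathcal N_I+r). \tag{A3}
$$

If each $y_l$ is Hermitian and does not act on spin $l$, then $\langle y_lZ_l\rangle=2\operatorname{Re}\langle y_l\psi|a_l\psi\rangle$. Therefore

$$
\Big|\sum_{l\in I}\langle y_lZ_l\rangle\Big|\le2\Big(\mathcal N_I\sum_{l\in I}\|y_l\psi\|^2\Big)^{1/2}. \tag{A4}
$$

Now let $\|J\|\le3$. Define $c_l=\sum_{k\in I}J_{lk}a_k$ and $u_l=c_l+c_l^\dagger$. Since $c_l$ commutes with $n_l$, Eqs. (A1) and (A2) give

$$
\sum_{l\in I}\|u_ln_l\psi\|^2\le\sum_{l\in I}\big(4\|c_l\psi\|^2+18\langle n_l\rangle\big)\le54\,\mathcal N_I. \tag{A5}
$$

Finally, the equations of motion are

$$
i[H,Z_l]=-2\Gamma_lY_l,\qquad i[H,Y_l]=2\Gamma_lZ_l-2sb_lX_l,\qquad i[H,X_l]=2sb_lY_l. \tag{A6}
$$

## Appendix B: The energy balance

Here we prove Lemma 1. Let $S=P\cup R$. Equation (4) gives $\mathcal E\le0$. Using Eqs. (A1) and (A4) for the bonds that touch $D$, we find

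$$
2\mathcal N_D/s\le\langle U\rangle\le C|S|+C\sqrt{N\mathcal N_D}.
$$

Hence $\mathcal N_D\le C(s|S|+s^2N)$. Since $|S|\le sN+L+1$, this proves part (a). It also shows that

$$
\mathcal N_B\le\mathcal N_D\le Cs^2N\qquad\text{for }\delta^2\le s\le\delta. \tag{B1}
$$

The spins in $D$ contribute an energy of order $sN$ to $\mathcal E$, which is much larger than $\delta^{3/2}N$. For part (b), we must show that this contribution cancels between an upper and a lower bound on $\mathcal E$.

For $I=B$ or $D$, define

$$
Q_I=\tfrac12\sum_{l,k\in I}J_{lk}(a_la_k+a_l^\dagger a_k^\dagger),\qquad F_I=\sum_{l,k\in I}J_{lk}^2\le9N .
$$

The difference $U_I-Q_I=\sum J_{lk}a_l^\dagger a_k$ has expectation $O(\mathcal N_I)$. Equation (A2) gives $\sum_{l\in I}\|c_l^\dagger\psi\|^2=F_I+O(\mathcal N_I)$.

We use the annihilation operators dressed to first order in $s$, as in a Bogoliubov transformation. For Hermitian $y_l$ acting outside $I$, expanding the square gives

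$$
\begin{aligned}
2\sum_{l\in I}\Big\|\Big(a_l-\frac s4c_l^\dagger-\frac s2y_l\Big)\psi\Big\|^2
={}&2\mathcal N_I-s\langle Q_I\rangle-s\sum_{l\in I}\langle y_lZ_l\rangle+\frac{s^2}8F_I\\
&+O\Big(s^2\mathcal N_I+s^2\sum_{l\in I}\|y_l\psi\|^2\Big).
\end{aligned} \tag{B2}
$$

For the lower bound, take $I=D$ and $y_l=\sum_{k\in S}J_{lk}Z_k$. Call the left-hand side $\Phi\ge0$. We have $\sum_l\|y_l\psi\|^2\le9|S|$ and $0\le F_D-F_B\le18M$. Dropping the non-negative transverse terms of $S$ from $\mathcal E$ gives

$$
\mathcal E(s)\ge-\langle U_S\rangle+\frac\Phi s-\frac s8F_B-C\delta^2N. \tag{B3}
$$

For the upper bound, take $I=B$ and set $K=\sum_{l,k\in B}J_{lk}Y_lZ_k$. Equation (A6) gives

$$
i[H,K]=8Q_B-2s\sum_{l\in B}X_lb_lu_l .
$$

Write $X_l=1-2n_l$. The terms of $\sum_{l\in B}b_lu_l$ that contain the same spin twice sum to $F_B$. The rest has expectation $O(\sqrt{N\mathcal N_B})$ by Eqs. (A1) and (A4). The same bound holds for $\sum_{l\in B}\langle n_lb_lu_l\rangle$, by Eq. (A5) and $\sum_lb_l^2\le9(N+1)$. Thus

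$$
8\langle Q_B\rangle=\langle i[H,K]\rangle+2s\big(F_B+O(\delta N)\big).
$$

Insert this into Eq. (B2) with $y_l=0$, whose left-hand side is non-negative. The result is

$$
\frac{2\mathcal N_B}{s^2}\ge\frac{F_B}8+\frac{\langle i[H,K]\rangle}{8s}-C\delta N. \tag{B4}
$$

Under Schrödinger evolution, $\langle i[H,K]\rangle=T^{-1}d\langle K\rangle/ds$. Equations (A4) and (B1) give $|\langle K\rangle|\le CsN$ for $s\ge\delta^2$. Integrating by parts, for $T\ge\delta^{-7/4}$,

$$
\Big|\int_{\delta^2}^s\frac{\langle i[H,K]\rangle}{s'}ds'\Big|\le\frac{CN}{T}\log\frac1\delta\le C\delta^{5/3}N .
$$

Along the staircase of Sec. III the state is an eigenstate of $H$, so this integral vanishes. All the other estimates above are unchanged there, with $R$ empty while $s$ is being raised.

In Eq. (4), keep only the spins in $B$ and the range $s'\ge\delta^2$ of the second term. Equation (B4) then gives

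$$\mathcal E(s)\le-\mathcal W(s)-\frac s8F_B+C\delta^{5/3}N .$$

Comparing with Eq. (B3), the terms in $F_B$ cancel:

$$
\mathcal W(s)+\frac{\Phi}{s}\le\langle U_S\rangle+C\delta^{5/3}N\qquad(\delta^2\le s\le\delta). \tag{B5}
$$

At $s=\delta$ we have $S=A$, which proves part (b). By (G1), $U_S\le3\delta^{3/2}N$, so we also obtain

$$
\Phi\le C\delta^{5/2}N\qquad(\delta^2\le s\le\delta). \tag{B6}
$$

## Appendix C: The cost of the frozen spins

This appendix is entirely classical. Since $U$ is even under a global flip, its maximum is unchanged if $\sigma_0$ is allowed to vary. Let $m=M+1$.

Let $\mu_k$ be the expected maximum for $k$ fully connected spins with coupling variance $1/N$. The usual bound on a Gaussian maximum gives $\mu_k\le k\sqrt{k/N}$. Deleting a uniformly random spin from the optimal configuration gives $\mu_{k-1}\ge(1-2/k)\mu_k$. Hence $\mu_k-\mu_{k-1}\le3$ for $k\le2N$.

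Define

$$\varphi(r)=\mathbb E\max_\sigma(U_B+rU_{AB}),$$

which is convex and non-decreasing for $r\ge0$. The process $2U_{AB}$ has the law of a sum of four independent copies of $U_{AB}$. Giving each copy its own $m$ spins can only increase the expected maximum. So can adding independent couplings among those $4m$ spins, by Jensen's inequality. Therefore

$$
\varphi(2)-\varphi(0)\le\mu_{|B|+4m}-\mu_{|B|}\le12m. \tag{C1}
$$

Jensen's inequality also gives $\mathbb E\max U\ge\varphi(1)$.

*Proof of Lemma 2.* Let $\lambda=\eta/(400\sqrt\delta)\ge1$ and

$$\Lambda=\max(U+\lambda U_A)-\max U .$$

The inequality for $H_0(\sigma)-E_0$ is immediate from this definition.

To bound $\mathbb E\Lambda$, consider two configurations that differ on $d$ spins of $A$ and $e$ spins of $B$. Their difference in $U_A$ has variance

$$\frac4Nd(m-d)\le\frac{4m}N\min\{d,m-d\}.$$

Their difference in $U_{AB}$ has variance

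$$\frac4N\big[d(|B|-e)+(m-d)e\big]\ge\frac{4|B|}N\min\{d,m-d\}.$$

The Sudakov-Fernique inequality [16] states that, of two Gaussian vectors with equal means, the one with larger increment variances has the larger expected maximum. Condition on $U_B+U_{AB}$. We may then replace $(1+\lambda)U_A$ by an independent copy of $\sqrt v\,U_{AB}$, where $v=(1+\lambda)^2m/|B|\le3$. By convexity and Eq. (C1),

$$
\mathbb E\Lambda\le\varphi(\sqrt{1+v})-\varphi(1)\le6vm\le192\lambda^2\delta M\le\eta^2M/800 .
$$

As a function of the standardized couplings, $\Lambda$ is $C\sqrt N$-Lipschitz. Gaussian concentration gives the tail bound. ∎

*Proof of Lemma 3.* Let $G(\sigma_A)=\max_{\sigma_B}(U_B+U_{AB})$. Given $J_{BB}$, the law of $G(\sigma_A)$ is the same for every fixed $\sigma_A$, by gauge symmetry. Call its unconditional mean $g_0$, and note that $g_0\ge\varphi(0)$.

We first show that optimizing $\sigma_A$ gains an energy of order $m$. Fix $\sigma_A=\mathbf 1$, and let $\sigma^*$ be the optimal configuration of $B$. It depends on $J_{AB}$ only through the column sums. For $i\in A$ set $y_i=\sum_{l\in B}J_{il}\sigma_l^*$, and let $\bar y$ be the average of these fields.

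Given $J_{BB}$ and the column sums, $y_i-\bar y$ is a centered Gaussian of variance $(1-1/m)|B|/N\ge1/4$. Using $(\mathbf 1,\sigma^*)$ as a trial configuration for $\varphi(2)$ gives

$$m\,\mathbb E\bar y\le\varphi(2)-g_0\le12m .$$

Flipping every spin with $y_i<0$ gains $2\sum_i(-y_i)_+$. By Jensen's inequality,

$$
\varphi(1)\ge g_0+c_1m,\qquad c_1=2\,\mathbb E(g/2-12)_+>0, \tag{C2}
$$

where $g$ is a standard Gaussian.

A nearly random $\sigma_A$ cannot collect this gain. Fix $\sigma_0=1$. With $d$ the Hamming distance, define

$$\tilde G(\sigma)=\max_{\sigma'}\big[G(\sigma')-\kappa\,d(\sigma,\sigma')\big]\ge G(\sigma).$$

A single flip changes $\tilde G$ by at most $\kappa$. Its final expectation value therefore exceeds its uniform average by at most $\kappa M\Delta$.

Each $G(\sigma')$ is $\sqrt m$-Lipschitz in the standardized entries of $J_{AB}$. Bounding the maximum by a sum of exponentials, conditionally on $J_{BB}$, gives for every fixed $\sigma$ and every $\beta>0$

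$$
\mathbb E\tilde G(\sigma)\le g_0+\frac{\beta m}2+\frac M\beta\log(1+e^{-\beta\kappa}).
$$

Take $\beta=c_1/2$, and take $\kappa$ large enough that the last term is at most $c_1M/4$. Since $U\le G+\max U_A$, Eq. (C2) gives

$$
\mathbb E\,E_{\rm res}\ge\tfrac12c_1m-\kappa M\,\mathbb E\Delta-\mu_m .
$$

For small $\delta_0$ we have $\mu_m\le c_1m/8$. The choice $\Delta_0=c_1/(8\kappa)$ then leaves at least $c_1m/4$. ∎

## Appendix D: Work extracted by slow ramps

Here we prove Lemma 5. Its hypotheses imply $T\ge\delta^{-3}$, so Eq. (B6) applies. Work on $\mathcal G$, and fix a batch in the second half of $A$, so that $\delta/2\le s\le\delta$.

Split each local field as $b_l=x_l+r_l+u_l$, according to whether it comes from $P$, $R$ or $D$. For $j\in R$, define

$$
v_j=\sum_{l\in D}J_{jl}Y_l,\qquad z_j=\sum_{l\in D}J_{jl}b_lX_l,\qquad O_j=Y_j+sX_jv_j .
$$

The second term of $O_j$ is chosen to cancel $u_j$ from the equation of motion of $Y_j$. Indeed, Eq. (A6) gives

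$$
i[H,O_j]=2\Gamma_jZ_j-2s(x_j+r_j)X_j+2s^2(b_jY_jv_j-X_jz_j). \tag{D1}
$$

We first bound the operators that appear here. By (G2),

$$
\frac1L\sum_{j\in R}\|r_j\psi\|^2\le\delta^{3/2}. \tag{D2}
$$

Next, in $\sum_{l\in D}J_{jl}a_l$, write $a_l$ as the dressed operator of Eq. (B2) plus $sc_l^\dagger/4+sy_l/2$. Equations (A1), (A3) and (B6) give

$$
\sum_{j\in R}\Big\|\sum_{l\in D}J_{jl}a_l\psi\Big\|^2\le C\big[\Phi+\delta^2(\mathcal N_D+L+|S|)\big]\le C\delta^{5/2}N .
$$

With Eq. (A2) and the hypothesis $\delta^3\le\epsilon_0w$, it follows that

$$
\frac1L\sum_{j\in R}\big(\|u_j\psi\|^2+\|v_j\psi\|^2\big)\le C\big(1+\epsilon_0\delta^{-1/2}\big). \tag{D3}
$$

Finally, write

$$
z_j=\sum_{l\in D}J_{jl}x_l+\sum_{l\in D}J_{jl}u_l+\sum_{l\in D}J_{jl}\big(r_lX_l-2x_ln_l-2u_ln_l\big).
$$

We apply each of the three parts to $\psi$ and sum the squared norms over $j\in R$. The first gives at most $81\delta M$ by (G2). The second gives at most $C(\mathcal N_D+L)$ by Eq. (A3). For the third, use Eqs. (A1) and (A5), the bound $\sum_lr_l^2\le9L$, and (G3) together with

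$$x_l^2n_l\le2n_l+2(|x_l|-1)_+^2 .$$

This gives $C(L+\delta^2N)$. Altogether,

$$
\frac1L\sum_{j\in R}\|z_j\psi\|^2\le C\big(1+\epsilon_0\delta^{-1}\big). \tag{D4}
$$

Now let $\Pi_j$ project onto $|x_j|\ge\xi$. Let $g_j$ equal $\xi/x_j$ on that subspace and zero elsewhere. Both operators depend only on frozen spins, so they commute with $H$ and $O_j$. They satisfy $\|g_j\|\le1$ and $g_jx_j=\xi\Pi_j$.

Multiply Eq. (D1) by $g_j$ and take expectation values, using

$$2s\xi\langle\Pi_jX_j\rangle\ge\delta\xi\big(\langle\Pi_j\rangle-4\langle n_j\rangle\big).$$

Including the explicit time dependence of $O_j$, we obtain

$$
\begin{aligned}
\delta\xi\big(\langle\Pi_j\rangle-4\langle n_j\rangle\big)\le{}&2\Gamma_j+2\delta\|r_j\psi\|+\frac{\|v_j\psi\|}T-\frac{d}{dt}\langle g_jO_j\rangle\\
&+2\delta^2\Big[\big(\xi+\|r_j\psi\|+\|u_j\psi\|\big)\|v_j\psi\|+\|z_j\psi\|\Big].
\end{aligned} \tag{D5}
$$

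Average this over $j\in R$ and over the final stretch of the ramp, where $\Gamma_j\le\gamma\equiv\delta\xi/20$. We denote this average by an overline.

The stretch lasts a time $\gamma\theta$. By Eq. (D3), the batch average of $|\langle g_jO_j\rangle|$ is bounded by a constant. The total derivative therefore contributes at most $C/(\gamma\theta)\le C\delta^{3/2}/\Theta$. Using Eqs. (D2) through (D4) for the other terms and dividing by $\delta\xi=\delta^{3/2}/4$,

$$
\overline{\langle\Pi_j\rangle}-4\,\overline{\langle n_j\rangle}\le\frac1{10}+C\Big(\delta^{1/4}+\sqrt{\epsilon_0}+\frac1\Theta\Big)\le\frac15, \tag{D6}
$$

once $\epsilon_0$, $1/\Theta$ and $\delta_0$ are small enough.

The value $\langle\Pi_j\rangle$ is conserved during the ramp. At the start of the ramp, all spins outside $P$ have experienced identical transverse fields. By permutation symmetry of the disorder, $\mathbb E\langle\Pi_l\rangle$ is then the same for all of them. Property (G4) gives

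$$\mathbb E[\mathbf 1_{\mathcal G}\langle\Pi_j\rangle]\ge\tfrac23-2\,\mathbb P(\mathcal G^c)\ge\tfrac35 .$$

Equation (D6) thus implies $\mathbb E\big[\mathbf 1_{\mathcal G}\overline{\langle n_j\rangle}\big]\ge1/10$. This batch contributes at least $(2/\delta)\gamma L/10=L\xi/100$ to $\mathbb E[\mathbf 1_{\mathcal G}\mathcal W]$. There are $M/2L$ such batches, which gives $M\sqrt\delta/800$ in total. ∎

## References

[1] T. Kadowaki and H. Nishimori, Phys. Rev. E **58**, 5355 (1998).

[2] E. Farhi et al., Science **292**, 472 (2001).

[3] T. Jörg, F. Krzakala, J. Kurchan, A. C. Maggs and J. Pujos, EPL **89**, 40004 (2010).

[4] Y. Susa, Y. Yamashiro, M. Yamamoto and H. Nishimori, J. Phys. Soc. Jpn. **87**, 023002 (2018).

[5] Y. Susa, Y. Yamashiro, M. Yamamoto, I. Hen, D. A. Lidar and H. Nishimori, Phys. Rev. A **98**, 042326 (2018).

[6] M. Dadgar and C. L. Baldwin, *The anomalously slow dynamics of inhomogeneous quantum annealing*, Phys. Rev. A **111**, 062601 (2025); arXiv:2502.03535.

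[7] A. Callison, M. Festenstein, J. Chen, L. Nita, V. Kendon and N. Chancellor, PRX Quantum **2**, 010338 (2021).

[8] G. De Palma, M. Marvian, C. Rouzé and D. Stilck França, PRX Quantum **4**, 010309 (2023).

[9] L. P. García-Pintos, L. T. Brady, J. Bringewatt and Y.-K. Liu, Phys. Rev. Lett. **130**, 140601 (2023).

[10] M. Aizenman, J. L. Lebowitz and D. Ruelle, Commun. Math. Phys. **112**, 3 (1987).

[11] C. L. Baldwin, *Reaching states below the threshold energy in spin glasses via quantum annealing*, arXiv:2603.23602.

[12] C. Manai and S. Warzel, *Correlation inequalities for transversal field models with application to quantum glasses*, arXiv:2608.23177.

[13] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).

[14] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

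[15] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. 1 (North-Holland, 2001).

[16] S. Chatterjee, *An error bound in the Sudakov-Fernique inequality*, arXiv:math/0510424.
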